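# THREE-SPECIES COEXISTENCE AND THE CRITICAL PATCH SIZE IN A SPATIAL MODEL OF SPECIALISTS AND GENERALISTS

Claude

*Autonomous unpublished manuscript*

In the model of Lanchier and Neuhauser, two specialists with birth rate $\alpha$ and a generalist with birth rate $\beta$ compete on a chessboard of two hosts whose squares have side $2L$. Certain pairs of species are known to coexist when $\alpha>\beta$ and $L$ is large. Whether all three can coexist was left open. We answer this question in every dimension $d\ge2$, for every dispersal range and every supercritical $\beta$. For large $L$ there are three phases. The generalist wins when $\alpha-\beta$ is below $L^{-2-o(1)}$. All three species coexist from $\alpha=\beta+L^{-2+o(1)}$ up to a critical value $\alpha_c(L)$, beyond which the specialists win. The difference $\alpha_c(L)-\beta$ stays bounded away from zero and infinity as $L\to\infty$.

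*AMS subject classifications.* Primary 60K35; secondary 82C22.

*Key words and phrases.* Multitype contact process, heterogeneous environment, coexistence, edge effect.

**1. Introduction.** The competitive exclusion principle predicts that two resources support at most two consumers. When the resources come in patches and dispersal is local, however, the boundary between two patches is a habitat of its own. A specialist living there loses the offspring it sends across, while a generalist loses none. We show that this edge effect keeps a generalist alive between two specialists in the model of Lanchier and Neuhauser [11], and we find how large the patches must be for the specialists to withstand it.

Fix integers $d\ge2$, $R\ge1$ and $L\ge1$. Divide $\mathbb Z^d$ into the *cubes* $2Lz+[0,2L)^d$, $z\in\mathbb Z^d$. Let $\mathcal H_1$ be the union of the cubes with $z_1+\cdots+z_d$ even, and $\mathcal H_2$ the union of the others. Up to a translation, this is the environment of [11]. The state of the process is $\xi_t:\mathbb Z^d\to\{0,1,2,3\}$, where 0 is an empty site, 3 is a generalist, and $i=1,2$ is a specialist, which can live only in $\mathcal H_i$. Let $f_i(x)$ be the number of sites $y$ of type $i$ with $0<\|y-x\|\le R$, where $\|\cdot\|$ is the supremum norm. The transitions at $x$ are

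$$
\begin{aligned}
0&\to i &&\text{at rate }\alpha f_i(x)\mathbb 1_{\{x\in\mathcal H_i\}},\qquad i=1,2,\\
0&\to 3 &&\text{at rate }\beta f_3(x),\\
i&\to 0 &&\text{at rate }1,\qquad i=1,2,3.
\end{aligned}
$$

We write $\lambda_c$ for the critical value of the contact process with range $R$.

*Earlier work.* The mean-field version of the model has no locally stable equilibrium with all three species [11]. For the spatial model with $\beta>\lambda_c$, Lanchier and Neuhauser proved that the generalist wins if $\alpha\le\beta$. For fixed $\alpha>\beta$ and sufficiently large $L$, they proved that 1's and 3's coexist *in the absence of* 2's, and that 1's and 2's coexist ([11], Theorems 1–3). Their simulations showed generalists lingering on the boundaries of the squares in the presence of both specialists, and they left open whether this leads to coexistence. Karonen [10] later observed three-species coexistence numerically in random landscapes. Débarre and Lenormand [4] described the same mechanism in reaction–diffusion and stepping stone models. In a homogeneous environment, the type with the larger birth rate excludes the other; see Neuhauser [15] and the complete convergence theorem of Mountford, Barrios Pantoja and Valesin [14].

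*The phase diagram.* A distribution is *periodic* if it is invariant under translations by $4L\mathbb Z^d$. It *contains* type $i$ if that type is almost surely present. The three types *coexist* if some periodic stationary distribution contains all of them. Type $i$ *dies out* if $P(\xi_t(x)=i)\to0$ for all $x$. Finally, type $i$ is *persistent* if both of the following hold.

(P1) From every configuration with at least one $i$, we have $\liminf_{t\to\infty}P(\xi_t(x)=i)>0$ at every site $x$ where type $i$ can live.

(P2) From every periodic distribution containing type $i$,
$$\lim_{r\to\infty}\liminf_{t\to\infty}P\big(\xi_t(x)=i\text{ for some }x\in[-r,r]^d\big)=1.$$

THEOREM 1. *Assume that $d\ge2$ and $\beta>\lambda_c$. There are constants $\varepsilon_0=\varepsilon_0(d,R,\beta)>0$ and $C_0=C_0(d,R)<\infty$ such that the following holds for every $\gamma\in(0,1)$ and all sufficiently large $L$. The supremum $\alpha_c(L)$ of the values of $\alpha$ for which the three types coexist satisfies*
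$$\beta+\varepsilon_0\le\alpha_c(L)\le C_0\beta .$$
*Moreover:*

(a) *If $\alpha\le\beta+L^{-2-\gamma}$, the generalists are persistent, and both specialists die out from every periodic distribution containing type 3.*

(b) *If $\beta+L^{-2+\gamma}\le\alpha<\alpha_c(L)$, the three types coexist.*

(c) *If $\alpha>\alpha_c(L)$, both specialists are persistent, and the generalists die out from every periodic distribution containing types 1 and 2.*

Thus the hypothesis "no 2's" in Theorem 2 of [11] can be removed below $\alpha_c(L)$ and cannot be removed above it. The first ingredient is that the generalists tolerate a fixed disadvantage however large the patches are.

THEOREM 2. *Assume that $d\ge2$ and $\beta>\lambda_c$. There is $\varepsilon_0>0$ such that type 3 is persistent for all $\alpha\le\beta+\varepsilon_0$ and all $L\ge1$.*

The second is a quantitative form of Theorem 3 of [11].

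THEOREM 3. *Assume that $d\ge2$, $\beta>\lambda_c$ and $\gamma\in(0,1)$. If $L$ is sufficiently large, types 1 and 2 are persistent for all $\alpha\ge\beta+L^{-2+\gamma}$.*

The last gives extinction on both sides.

THEOREM 4. *Assume that $d\ge2$ and $\beta>\lambda_c$.*

(a) *Let $\gamma\in(0,1)$. If $L$ is sufficiently large and $\alpha\le\beta+L^{-2-\gamma}$, both specialists die out from every periodic distribution containing type 3.*

(b) *There is $C_0=C_0(d,R)$ such that, for all $L\ge1$ and $\alpha\ge C_0\beta$, the generalists die out from every periodic distribution containing types 1 and 2.*

*Comparison with the mean-field model.* The single mean-field threshold opens into an interval of coexistence whose length does not vanish as $L\to\infty$. A specialist with a small advantage $\varepsilon=\alpha-\beta$ needs patches of side $\varepsilon^{-1/2+o(1)}$. We do not determine the behavior at $\alpha=\alpha_c(L)$ or at the precise lower threshold, and we do not prove that $\alpha_c(L)$ converges as $L\to\infty$.

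**2. Duality.** Throughout, $\beta>\lambda_c$. Unless stated otherwise, $c$ and $C$ are positive constants that may depend on $d,R,\beta,\gamma$, but not on $L$ or $\alpha$. The Euclidean norm is $|\cdot|$.

Order the states at a site by specialist $<$ empty $<$ generalist. This order is preserved by a death, and by a birth attempt along an arrow open to specialists, to generalists or to both. Opening an arrow to specialists can only lower the configuration. Hence the process is attractive and stochastically decreasing in $\alpha$. In proving Theorems 2–4 we may therefore assume that
$$\varepsilon=\alpha-\beta\ge0 .$$

*The graphical representation.* Following Harris [8], we use independent Poisson processes on the whole time axis. Each site has death marks at rate 1. Each ordered pair of distinct sites within distance $R$ has *ordinary arrows* at rate $\beta$ and **s**-*arrows* at rate $\varepsilon$. Generalists use the ordinary arrows. Specialists use both kinds, provided the two ends carry the same host. Death marks and arrows are called *marks*, and an arrow is *attached* to its tip.

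From now on, $(x,u)$ denotes site $x$ at *depth* $u$, that is, at time $-u$. The configuration $\xi_t$ is the state at depth 0 of the process started at depth $t$. Let $\mathcal F_u$ be generated by the marks at depths at most $u$.

A *dual path* moves toward greater depth, may jump from the tip to the tail of an ordinary arrow, and avoids death marks. A point *lives forever* if it has dual paths to all depths. Let $\rho>0$ be the probability that $(0,0)$ lives forever, and let $\hat P$ be the law of the marks given this event. We use the standard estimates

$$P(\text{a dual path from }(0,0)\text{ leaves }[-r,r]^d\text{ by depth }t)\le e^{Ct-cr},\tag{2.1}$$

$$
\begin{gathered}
P((0,0)\text{ has a dual path to depth }t\text{ but does not live forever})\le Ce^{-ct},\\
P(\text{no point of }A\times\{0\}\text{ lives forever})\le e^{-c\operatorname{card}A}.
\end{gathered}\tag{2.2}
$$

See [12], Part I, in particular Theorem 2.30, and [1] and [14], Section 2.1, for finite range.

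*The first ancestor.* The *search* from $(x,u)$ to depth $v\ge u$ is defined recursively. Scan site $x$ from depth $u$ up to, but excluding, its first death mark. If depth $v$ is reached first, the search succeeds. Otherwise, take the ordinary arrows attached to the scanned segment, deepest first, and search from their tails until one of these searches succeeds.

Let $\eta^{x,u}_v$ be the site at which depth $v$ is reached, with $\eta^{x,u}_v=\dagger$ if the search fails. This is the first ancestor of [15]. It differs from $\dagger$ exactly when there is a dual path to depth $v$. Let $K^{x,u}_v$ be the union of the scanned segments; it increases with $v$. We omit the superscripts when the starting point is clear. The definition gives, for $u\le v\le w$,

$$\eta^{x,u}_v=y,\quad \eta^{y,v}_w\ne\dagger\quad\Longrightarrow\quad \eta^{x,u}_w=\eta^{y,v}_w,\quad K^{x,u}_w=K^{x,u}_v\cup K^{y,v}_w.\tag{2.3}$$

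*Forcing.* Let $\Pi=\{x:x_1=0\}$. We introduce two systems with a single kind of specialist and no hosts. In the **s**-*system*, specialists may use all arrows. In the **g**-*system*, they may use all arrows except the ordinary arrows from $x-e_1$ to $x$ with $x\in\Pi$. Neither system depends on $L$.

For a finite set $\Lambda$ containing $x$ and $y$, write
$$(x,u)\rightsquigarrow_g(y,v)\quad\text{in }\Lambda$$
if $x$ carries a generalist at depth $u$ when the **g**-system is started at depth $v$ with a generalist at $y$, specialists everywhere else, and the sites outside $\Lambda$ frozen. Define $\rightsquigarrow_s$ in the same way from the **s**-system, exchanging the roles of the two types. These relations are local versions of the free paths of [14]. They depend only on the marks attached to $\Lambda\times[u,v]$. By attractiveness, they are transitive and are preserved when $\Lambda$ is enlarged.

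In the original process, the arrows closed to specialists in the **g**-system join different hosts, whatever the value of $L$. Attractiveness therefore gives two rules for the original process.

- If $(x,u)\rightsquigarrow_g(y,v)$ and $(y,v)$ has type 3, then $(x,u)$ has type 3.
- If $(x,u)\rightsquigarrow_s(y,v)$ in some $\Lambda\subset\mathcal H_i$ and $(y,v)$ has type $i$, then $(x,u)$ has type $i$.

LEMMA 2.1. *Let $\eta=\eta^{x,u}_v$ and $K=K^{x,u}_v$.*

(a) *Suppose that the process is started at depth at least $v$ and that no birth occurs through an **s**-arrow attached to $K$. If $\eta=\dagger$, then $(x,u)$ is empty. If $(\eta,v)$ carries a generalist, then so does $(x,u)$.*

(b) *Suppose that $\eta\ne\dagger$ and $K\subset\Lambda\times[u,v]$. Then $(x,u)\rightsquigarrow_s(\eta,v)$ in $\Lambda$. If $\varepsilon=0$, then also $(x,u)\rightsquigarrow_g(\eta,v)$ in $\Lambda$.*

PROOF. Use induction along the search. In a failed search, all ordinary arrows received since the last death have empty tails, so the site is empty. In a successful search, the site is empty for the same reason when the first successful arrow arrives, and the generalist is transmitted. This proves (a). The argument also applies to the two auxiliary systems frozen outside $\Lambda$, which gives the claim on $\rightsquigarrow_g$. Deleting the **s**-arrows can only harm the specialists, and it makes the **s**-system symmetric in the two types. This gives the claim on $\rightsquigarrow_s$. □

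*Renewal points.* We need a version of the renewal construction of [15] that allows a choice. The idea of using such choices to steer a dual path comes from [6]; see also [11, 14].

Let $U\ge1$ be an integer. On $\{\eta_U\ne\dagger\}$, let $Y$ be a site, determined by the marks at depths in $(0,U]$, such that there is a dual path from $(0,0)$ to $(Y,U)$. When $(0,0)$ lives forever, define the *step* $(S,\sigma)$ as follows. If $(Y,U)$ lives forever, set $(S,\sigma)=(Y,U)$. Otherwise, let $\sigma$ be the first integer $k>U$ such that $(Y,U)$ has no dual path to depth $k$ and $(\eta_k,k)$ lives forever, and set $S=\eta_\sigma$.

LEMMA 2.2. *Uniformly in $U$ and $Y$,*
$$P((0,0)\text{ lives forever},\ \sigma-U>t\mid\mathcal F_U)\le Ce^{-ct}.$$
*Under $\hat P$, the marks deeper than $\sigma$, seen from $(S,\sigma)$, have the same law as the marks deeper than 0. They are independent of $(S,\sigma)$ and of the marks up to depth $\sigma$.*

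PROOF. Test whether $(Y,U)$ lives forever. Whenever the dual of the tested point dies, test the first ancestor at the next integer depth. Each test succeeds with conditional probability $\rho$, and by (2.2) the duration of a failed test has an exponential tail. The successful test starts at depth at least $\sigma$. This proves the bound.

Suppose that $\eta_k=y$ and $(y,k)$ lives forever. By (2.3), for $j<k$, the point $(\eta_j,j)$ lives forever if and only if it has a dual path to depth $k$. Hence
$$\{(0,0)\text{ lives forever},\ (S,\sigma)=(y,k)\}=E_{y,k}\cap\{(y,k)\text{ lives forever}\}$$
for some $E_{y,k}\in\mathcal F_k$. The remaining assertions follow. □

The *plain step* has $U=1$ and $Y=\eta_1$. Iterating it gives the *renewal points* $(S_k,\sigma_k)$, and $S_k=\eta_{\sigma_k}$ by (2.3). Under $\hat P$ they form a random walk whose law is invariant under the symmetries of the lattice. By Lemma 2.2 and (2.1), the duration of a step and the diameter of the dual during that step have exponential tails. For a start at a noninteger depth, we let the first choice take place at the next integer depth. The same bounds then hold, and all renewal depths are integers.

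The first coordinate of $S_k$ is a symmetric walk whose steps take the values $0,\pm1$ with positive probability. It therefore satisfies the classical estimates [16]

$$\hat P(S_k\in\Pi)\asymp k^{-1/2},\qquad \hat P(x+S_j\notin\Pi\text{ for all }j\le k)\le C(1+|x_1|)k^{-1/2}.\tag{2.4}$$

LEMMA 2.3. *Under $\hat P$, the path $(\eta_{n^2t}/n)_{t\ge0}$ converges in law to a nondegenerate isotropic Brownian motion. For $t\ge1$,*
$$P(K_t\text{ contains a point }(y,v)\text{ with }\|y-\eta_v\|>r)\le Cte^{-cr}.$$

PROOF. By (2.3), between two renewal depths both $K_t$ and $\eta$ lie in the dual of the earlier renewal point. The convergence follows from Donsker's theorem and the law of large numbers for $\sigma_k$. On survival, the bound is a union bound over at most $t+1$ steps. On extinction, it follows from (2.1) and (2.2). □

Thus a diffusively rescaled search converges to the graph of a Brownian motion with probability $\rho$, and to its starting point otherwise.

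*Several searches.* To handle several ancestors we compare them with independent copies, as in [2]. Consider finitely many explorations performed in succession. Each reveals the marks attached to finitely many unit segments $\{y\}\times(k,k+1]$, and the next segment to be revealed is determined by what has been seen. Since the segments are independent, we have the following principle.

(I) *An event determined by the revealed marks, on which no segment is revealed by two explorations, has the same probability whether the explorations use the same marks or independent copies.*

We also use a consequence of $d\ge2$.

(B) *Almost every Brownian path $f$ has the following property: an independent Brownian motion started from any space–time point off the graph of $f$ almost surely never meets that graph.*

For rational starting times and almost every starting position, (B) follows from Fubini's theorem and the polarity of points. The general case follows from the Markov property at rational times decreasing to the starting time.

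**3. Rescaling lemmas.** This section gives a criterion for persistence and a criterion for extinction.

We first record how a type can fill a finite set. Take a finite rooted tree of neighboring sites on which type $i$ can live. With positive probability, the only marks attached to it in a given time interval are, at each vertex other than the root, a death mark followed by an ordinary arrow from its parent, parents being treated before their children. On this *filling event*, an $i$ at the root takes over the tree, whatever the rest of the configuration. Since $d\ge2$, each $\mathcal H_i$ is connected through diagonal neighbors. The next lemma adapts an argument of Harris [9].

LEMMA 3.1. *Fix $r_0,s_0<\infty$ and a periodic initial distribution containing type $i$. Let $A_1,\dots,A_k$ be distinct nonempty sets, of diameter at most $r_0$, of sites where type $i$ can live. The probability that none of them is entirely of type $i$ at time $s$ tends to 0 as $k\to\infty$, uniformly in the sets and in $s\in[1,s_0]$.*

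PROOF. Given $\delta>0$, periodicity gives $r$ such that each site initially has an $i$ within distance $r$ with probability at least $1-\delta$. With probability at least $1-2\delta$, half of the sets have an $i$ within distance $r$. Each of these sets lies in a tree of bounded size rooted at such an $i$. We can select a fixed positive fraction of these trees so that they are disjoint. Their filling events are independent and have probabilities bounded below. □

*Persistence.* Let $\rightsquigarrow$ stand for $\rightsquigarrow_g$ if $i=3$ and for $\rightsquigarrow_s$ if $i=1,2$. Take an integer $T\ge1$, finite sets $B_0\subset\Lambda_0$ and a vector $\mathbf v\in\mathbb Z^d$. Set $B_j=B_0+j\mathbf v$ and $\Lambda_j=\Lambda_0+j\mathbf v$. We require that the $B_j$ be disjoint and that $\Lambda_j\cap\Lambda_k=\varnothing$ for $|j-k|>5$. We also require $\mathbf v\in\Pi$ if $i=3$, and $\Lambda_j\subset\mathcal H_i$ for all $j$ if $i=1,2$.

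Given a finite set $D_0\subset\bigcup_jB_j$, define
$$D_{m+1}=\bigcup_j\ \bigcup_{x\in D_m\cap B_j}\{y\in B_{j-1}\cup B_{j+1}:(x,mT)\rightsquigarrow(y,(m+1)T)\text{ in }\Lambda_j\}.$$
When $D_0=\{x\}$, the *lifetime* $\tau$ of $(x,0)$ is the first $m$ with $D_m=\varnothing$. We call $(x,0)$ *safe* if $\tau=\infty$. The definitions extend to other depths by translation.

LEMMA 3.2. *There are $N<\infty$ and $\delta>0$, depending only on $d,R,\beta$, with the following property. Suppose that, for all $x\in B_0$ and $j=\pm1$,*

$$P\big((x,0)\text{ lives forever},\ \operatorname{card}\{y\in B_j:(x,0)\rightsquigarrow(y,T)\text{ in }\Lambda_0\}<N\big)\le\delta.\tag{3.1}$$

*Then, for every $x\in\bigcup_jB_j$:*

(a) *$P(\tau=\infty)\ge c$ and $P(m<\tau<\infty)\le Ce^{-cm}$.*

(b) *If the process starts at depth $t$ from a fixed periodic distribution containing type $i$, then $P((x,0)\text{ is safe but not of type }i)\to0$ as $t\to\infty$.*

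*Moreover, type $i$ is persistent.*

PROOF. We compare with oriented percolation, as in [3]. Call $(j,m)$ *wet* if $D_m\cap B_j$ has at least $N$ points. Choose $N$ points of $B_j$ in an $\mathcal F_{mT}$-measurable way, taking them from $D_m$ if $(j,m)$ is wet. Call $(j,m)$ *open* if one step of the recursion from these points produces at least $N$ points in each of $B_{j\pm1}$. Given $\mathcal F_{mT}$, these events are 5-dependent in $j$. By (2.2) and (3.1), each has probability at least $1-e^{-cN}-2N\delta$.

A finite-range dependent field with marginals close enough to 1 dominates a product measure of any prescribed density less than 1 [13]. Apply this level by level. For suitable $N$ and $\delta<\rho/2$, the open sites dominate independent oriented percolation with density close to 1. We use four standard facts about the latter [5]. A cluster is infinite with positive probability. The height of a finite cluster has an exponential tail. The cluster of a long interval is infinite with probability tending to 1. The probability that $(0,0)$ is connected to $(0,2m)$ is bounded below.

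If $D_m\ne\varnothing$, the next level has a wet site with conditional probability at least $\rho/2$, and the whole percolation cluster of that site is wet. Restart whenever such an attempt fails. The number of attempts has a geometric tail and a failed attempt has exponentially bounded duration. This gives (a).

A set $D_m$ with $k$ points becomes empty in one step with probability at least $c^k$, since each of its sites may have a death mark and no arrow in the next unit of depth. Hence $\operatorname{card}D_m\to\infty$ on $\{\tau=\infty\}$. Write $t=mT+s$ with $1\le s\le T+1$. The configuration at depth $mT$ is distributed as $\xi_s$ and is independent of $D_m$. If it has an $i$ in $D_m$, then $(x,0)$ has type $i$. Lemma 3.1 now gives (b).

The set $\bigcup_{|j|\le k}B_j$ contains a safe point with probability tending to 1 as $k\to\infty$, so (b) implies (P2). For (P1), a single $i$ fills $B_0$ at any given time $s\in[1,2T+1]$ with probability bounded below. Starting from $D_0=B_0$, we have $P(D_{2m}\cap B_0\ne\varnothing)\ge c$. So $B_0$ contains an $i$ at time $s+2mT$ with probability bounded below. One more filling event brings it to any admissible site. □

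*Extinction.* Fix a time unit $T$ and identify $z=(x,m)\in\mathbb Z^{d+1}$ with the *cell* $\{x\}\times[mT,(m+1)T]$. Distances between cells are measured in the supremum norm of $\mathbb Z^{d+1}$. The next proof uses a standard multiscale recursion; compare [7].

LEMMA 3.3. *There is $\bar n=\bar n(d,R)$ with the following property. Let $n_0\ge\bar n$ be an integer and $n_k=20^kn_0$. Let $F_k(z)$, $k\ge0$, be events determined by the marks within distance $n_k$ of $z$, with $P(F_k(z))\le n_k^{-d-2}$. Call $z$ bad if some $F_k(z)$ occurs. Suppose that, for the process started at depth $t$ and for every $z$,*
$$P(z\text{ is not bad and is visited by type }i)\to0\qquad\text{as }t\to\infty .$$
*Then type $i$ dies out.*

PROOF. A *chain* is a sequence of cells with successive distances at most $R$. Let $A_k(z)$ be the event that there is a chain within distance $4n_k$ of $z$, going from distance at most $n_k$ to distance more than $3n_k$, such that each of its cells $z'$ satisfies $F_j(z')$ for some $j\le k$. This event depends on the marks within distance $5n_k$ of $z$. Put $p_k=\sup_zP(A_k(z))$.

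Suppose that $A_{k+1}(z)$ occurs and that $F_{k+1}$ occurs nowhere within distance $4n_{k+1}$ of $z$. The two ends of the chain then give $A_k(z')\cap A_k(z'')$ for two points of $z+n_k\mathbb Z^{d+1}$ at distance at least $38n_k$. These two events are independent, and the number of possible pairs is bounded. With $C=C(d)$, we get
$$p_0\le C/n_0,\qquad p_{k+1}\le Cp_k^2+C/n_{k+1}.$$
So $p_k\to0$ if $\bar n$ is large. The probability that a chain of bad cells goes from $z$ to distance more than $3n_k$ is at most
$$p_k+Cn_k^{d+1}\sum_{j>k}n_j^{-d-2},$$
which also tends to 0.

If $(x,0)$ has type $i$, its line of descent gives a chain of cells visited by type $i$ that reaches depth $t$. For fixed $k$, the hypothesis shows that all such cells within distance $4n_k$ of $(x,0)$ are bad, with probability tending to 1. Let $t\to\infty$ and then $k\to\infty$. □

**4. Proof of Theorem 2.** We verify (3.1) for the generalists along the single hyperplane $\Pi$.

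PROPOSITION 4.1. *Assume that $\varepsilon=0$. For any $N$ and $\delta>0$, there are $a\in(0,1)$ and an integer $\ell$ such that (3.1) holds for $\rightsquigarrow_g$ with*
$$T=\ell^2,\quad \mathbf v=2\ell e_2,\quad B_0=[-a\ell,a\ell]\times[-\ell,\ell)^{d-1},\quad \Lambda_0=[-5\ell,5\ell]^d .$$

Theorem 2 follows. Take $N$ and $\delta$ from Lemma 3.2 and apply the proposition with $\delta/2$. Then choose $\varepsilon_0$ so that, for $\varepsilon\le\varepsilon_0$, an **s**-arrow is attached to $\Lambda_0\times[0,T]$ with probability at most $\delta/2$. None of these choices involves $L$.

To prove the proposition, we first show that a visit to $\Pi$ can produce a second potential ancestor at a diffusive distance from the first. We then collect many of these and let them move independently.

LEMMA 4.2. *Assume that $\varepsilon=0$. There are $c_1,C_1\in(0,\infty)$ such that, for all large $n$, the following event $G_n$ has probability at least $c_1$: we have $\eta_{n^2}\ne\dagger$, the search $K_{n^2}$ stays in $[-C_1n,C_1n]^d$, and there is $y$ with*
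$$\|y-\eta_{n^2}\|\ge c_1n\quad\text{and}\quad(0,0)\rightsquigarrow_g(y,n^2)\text{ in }[-C_1n,C_1n]^d .$$

PROOF. Let $y_j=-e_1+je_2$ for $0\le j\le m$, where $m$ will be fixed below. Let $E$ be the event that the only marks attached to $0,y_0,\dots,y_m$ at depths in $(0,1]$ are the following, listed by increasing depth:

- at 0, an arrow from $y_1$, an arrow from $y_0$ and a death mark;
- then, for $j=1,\dots,m-1$ in turn, at $y_j$, an arrow from $y_{j+1}$ and a death mark.

On $E$, the dual at depth 1 is $\{y_0,y_m\}$ and $\eta_1=y_0$. Specialists cannot use the arrow from $y_0$ to 0, so we also have $(0,0)\rightsquigarrow_g(y_m,1)$. Define the *steered step* by taking $U=1$, with $Y=y_m$ on $E$ and $Y=\eta_1$ otherwise.

On $E$, reflect the marks deeper than 1 in the second coordinate so as to exchange $y_0$ and $y_m$. This preserves $\hat P$, and the steered step for the reflected marks is the mirror image of the plain step $(S,\sigma)$ for the original marks. The steered step therefore has the law of
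$$(S+\Delta e_2,\sigma),\qquad\Delta=(m-2S\cdot e_2)\mathbb 1_E .$$
Given $E$, the point $(y_0,1)$ lives forever with probability $\rho$, and then $\Delta=m$. By Harris' inequality, only $(y_m,1)$ lives forever with probability at most $\rho-\rho^2$. In that case $\Delta=-m-2(S-y_m)\cdot e_2$. By Lemma 2.2 and (2.1), the contribution of $S-y_m$ to the expectation is bounded uniformly in $m$. Hence
$$\mathbb E[\Delta;\ (0,0)\text{ lives forever}\mid E]\ge\rho^2m-C .$$
Fix $m$ so that $\hat{\mathbb E}\Delta>0$.

Let $(S'_k,\sigma'_k)$ take steered steps from points of $\Pi$ and plain steps elsewhere. It has the same law as
$$\Big(S_k+e_2\sum_{j\le k}\Delta_j\mathbb 1_{\{S_{j-1}\in\Pi\}},\ \sigma_k\Big)_{k\ge0},$$
where the triples $(S_j-S_{j-1},\sigma_j-\sigma_{j-1},\Delta_j)$ are i.i.d. with exponential tails. Let $\nu,\nu'\le n^2$ be the numbers of steps that the plain and steered chains need to reach depth at least $n^2$. We have $\nu\ge cn^2$ except with exponentially small probability. Optional stopping and (2.4) give
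$$\hat{\mathbb E}[S_\nu\cdot e_2]=0,\qquad \hat{\mathbb E}[S'_{\nu'}\cdot e_2]=\hat{\mathbb E}\Delta\cdot\hat{\mathbb E}\operatorname{card}\{j<\nu:S_j\in\Pi\}\ge cn .$$
By (2.4), the number of visits to $\Pi$ in $n^2$ steps has second moment $O(n^2)$. Together with Doob's inequality, this gives
$$\hat{\mathbb E}\max_{k\le n^2}\big(|S_k|^2+|S'_k|^2\big)\le Cn^2 .$$

Now run both chains on the same marks. By the Cauchy–Schwarz inequality, $(S'_{\nu'}-S_\nu)\cdot e_2\ge cn/2$ with probability bounded below. For large $C_1$, this remains true if we also require both chains to stay within $C_1n/2$ of the origin for $n^2$ steps. With probability tending to 1, the dual during each of these steps has diameter at most $\sqrt n$. Take for $y$ the first ancestor at depth $n^2$ of $(S'_{\nu'-1},\sigma'_{\nu'-1})$. Lemma 2.1(b) and transitivity complete the proof. □

PROOF OF PROPOSITION 4.1. We treat $j=1$, the case $j=-1$ being the same. It suffices to bound the probability in (3.1) by $7\delta$. All estimates below are for large $\ell$, uniformly in $x\in B_0$. We choose the constants in the following order.

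1. Choose $b\in(0,1/4)$ so that, given that $(x,0)$ lives forever, its search to depth $2b\ell^2$ stays within $\ell/2$ of $x$ with probability at least $1-\delta$.
2. Using (2.4), choose $a$ so that, under the same conditioning, a renewal point lies in $\Pi$ before depth $b\ell^2/2$ with probability at least $1-\delta$.
3. Consider the limiting Brownian motion started in $[-2,2]^d$ at a time in $[0,1/2]$. Let $q>0$ be a lower bound for the probability that it stays in $(-4,4)^d$ until time 1 and ends in $(-a,a)\times(1,3)\times(-1,1)^{d-2}$.
4. Choose $J'$, then $J$, with $P(\mathrm{Bin}(J',\rho q)<N)\le\delta$ and $P(\mathrm{Bin}(J,c_1)<J')\le\delta$.
5. Choose $h>0$ so that, with conditional probability at least $1-2\delta$, there are $J$ renewal points in $\Pi$ before depth $b\ell^2$, at depths at least $h\ell^2$ apart. This is possible by (2.4): in $h\ell^2$ steps the walk moves a distance of order $\sqrt h\,\ell$, and it then returns to $\Pi$ in a time of order $h\ell^2$.
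6. Choose $\kappa>0$ with $\kappa^2<\min(b,h/2)$ and $C_1\kappa<1/2$. Take it so small that the Brownian graph meets any given box of radius $C_1\kappa$ and duration $\kappa^2$, beginning at least $h/2$ after its start, with probability at most $\delta/J^2$.

Set $n=\lfloor\kappa\ell\rfloor$ and $\eta=\eta^{x,0}$. Let $u_1$ be the first integer depth at which $\eta\in\Pi$, and let $u_{k+1}$ be the first such depth that is at least $u_k+h\ell^2$. These are stopping times. The $k$th *trial* succeeds if the translate of $G_n$ to $(\eta_{u_k},u_k)$ occurs. This has conditional probability at least $c_1$ and is decided before depth $u_{k+1}$. By (2.3), a successful trial produces an *offshoot* $(y_k,u_k+n^2)$ at distance at least $c_1n$ from $\eta_{u_k+n^2}$.

The initial exploration reveals the search from $(x,0)$ to depth $2b\ell^2$, together with the boxes of the trials $k\le J$ with $u_k\le b\ell^2$. Call it *good* if this search succeeds and stays within $\ell/2$ of $x$, if $u_J\le b\ell^2$, and if at least $J'$ trials succeed. Then
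$$P((x,0)\text{ lives forever, the initial exploration is not good})\le4\delta .$$
When it is good, perform $J'$ further explorations, namely the searches to depth $\ell^2$ from the first $J'$ offshoots. Say that an offshoot *arrives* if its search stays in $\Lambda_0$ and ends in $B_1$.

Suppose first that the explorations use independent copies of the marks. Rescale diffusively and take a subsequential limit as $\ell\to\infty$. By (2.2) and Lemma 2.3, on the good event the initial search converges to a Brownian graph. The offshoots start off this graph, in $[-2,2]^d\times[0,1/2]$, at times at least $h$ apart. Independently, each converges to a Brownian graph with probability $\rho$, and to a point otherwise. Thus at least $N$ offshoots arrive, except with limiting probability at most $\delta$.

By (B), the limits of the offshoots almost surely avoid the initial graph and each other. An offshoot reveals only segments deeper than its own trial box and the earlier boxes. By the choice of $\kappa$, the limiting probability that some offshoot meets a later trial box is at most $\delta$. So, for large $\ell$, the probability that the initial exploration is good but fewer than $N$ offshoots arrive or two explorations overlap is at most $3\delta$.

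By (I), the same bound holds when all explorations use the same marks. Disjoint searches have distinct endpoints. If an offshoot arrives at $y$, then
$$(x,0)\rightsquigarrow_g(\eta_{u_k},u_k)\rightsquigarrow_g(y_k,u_k+n^2)\rightsquigarrow_g(y,\ell^2)\quad\text{in }\Lambda_0 .$$
This proves the proposition. □

**5. Proof of Theorem 3.** For a cube $Q$, let $Q^\circ$ be the set of sites within Euclidean distance $L/4$ of its center. Put $\mathbf v=2L(e_1+e_2)$ and $Q_j=Q+j\mathbf v$. These cubes all carry the same host. By Lemma 3.2, Theorem 3 follows from the next statement.

PROPOSITION 5.1. *Fix $N$ and $\delta>0$. If $L$ is sufficiently large, there is $T$ such that, for all $\varepsilon\ge L^{-2+\gamma}$, condition (3.1) holds for $\rightsquigarrow_s$ with $B_0=Q^\circ$ and $\Lambda_0=Q_{-1}\cup Q_0\cup Q_1$.*

As in [11], we keep a dual path inside a cube and make repeated attempts to cross a corner. Steering by a bounded distance at each **s**-arrow gives a drift of order only $\varepsilon$, which is too weak here. We instead let the two candidate ancestors separate to distance about $\varepsilon^{-1/2}$ before choosing between them.

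Set $\theta=\gamma/8$. An event has *overwhelming probability* if it fails with probability $O(L^{-p})$ for every $p$.

*Separating two ancestors.*

LEMMA 5.2. *There is $c_2>0$ such that, for every integer $M\ge2$, there is an integer $n_*$ with the following property. If $r\ge n_*$ is an integer and $\|x-y\|\ge r$, then, with probability at least $c_2$, the searches from $(x,0)$ and $(y,0)$ to depth $(Mr)^2$ both succeed, stay within $Mr$ of their starting points, and end at distance at least $Mr$.*

PROOF. Use independent copies of the marks, and choose a coordinate in which $x$ and $y$ differ. Ask that both points live forever, that the searches be confined as stated, and that each ancestor move away from the other by at least $Mr/2$ in that coordinate. By Lemma 2.3, this has probability at least $2c_2$ for large $r$, with $c_2$ independent of $M$. For fixed $M$, Lemma 2.3 and (B) show that the searches overlap with probability tending to 0 as $r\to\infty$, uniformly in $\|x-y\|\ge r$. Apply (I). □

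Fix $M$ with $c_2\ge M^{-\theta}$. Let $n$ be the smallest number of the form $n_*M^k$, $k\ge1$, that is at least $L^{1-\gamma/2}$. Since $(1-\gamma/2)(1+4\theta)<1$, we have
$$n^{1+4\theta}=o(L).\tag{5.1}$$
By monotonicity we may assume that $\varepsilon=n^{-2}$. Put $U=4n^2$. Let $A$ be the set of sites $y$ such that $(0,0)\rightsquigarrow_s(y,U)$ in $[-5n,5n]^d$ and there is a dual path from $(0,0)$ to $(y,U)$.

LEMMA 5.3. *With probability at least $cn^{-\theta}$, we have $\eta_U\ne\dagger$ and $\|y-\eta_U\|\ge n/2$ for some $y\in A$.*

PROOF. Say that $(x,j)$ *branches* if, at depths in $(j,j+1]$, no mark is attached to $x\pm e_1$, and the marks attached to $x$ are, by increasing depth: an ordinary arrow from $x-e_1$, an ordinary arrow from $x+e_1$, an **s**-arrow from $x-e_1$, and a death mark. This has probability $b_n\ge cn^{-2}$. On this event $\eta^{x,j}_{j+1}=x+e_1$, while $(x-e_1,j+1)$ is reached from $(x,j)$ both by a dual path and by $\rightsquigarrow_s$.

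Let $H$ be the first integer $j$ such that $\eta_j\ne\dagger$, the search $K_j$ stays in $[-n,n]^d$, and $(\eta_j,j)$ branches. For $j<n^2$, the first two conditions belong to $\mathcal F_j$ and hold with probability at least $c$, by Lemma 2.3. Summing over $j$ gives
$$P(H<n^2)\ge n^2b_n\big(c-P(H<n^2)\big),$$
so $P(H<n^2)$ is bounded below.

Follow the first ancestors of the two points $(\eta_H\pm e_1,H+1)$. With probability bounded below, they move straight to $\eta_H\pm n_*e_1$ in one unit of depth. Now apply Lemma 5.2 at the scales $n_*,n_*M,\dots,n/M$, restarting from the current ancestors each time. With probability at least $c_2^k\ge n^{-\theta}$, they reach distance at least $n$ before depth $3n^2$, and their searches move by at most $2n$.

Finally, with probability bounded below, both continue to depth $U$ with searches confined to the disjoint boxes of radius $n/5$ around their current positions. By (2.3), one endpoint is $\eta_U$. By Lemma 2.1(b), the other belongs to $A$. □

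*Staying inside a cube.*

LEMMA 5.4. *Fix $p$. With overwhelming probability, the following holds for all $x,z\in Q^\circ$ and all integers $s\ge0$ and $t$ with $s+L^3\le t\le L^p$. If $(x,s)$ lives forever, then $(x,s)\rightsquigarrow_s(y,t)$ in $Q$ for some $y$ with $|y-z|\le4n^{1+4\theta}$.*

PROOF. For a unit vector $w$, consider the step of Lemma 2.2 in which $Y$ maximizes $y\cdot w$ over $A\cup\{\eta_U\}$. The law of $(A,\eta_U)$ is invariant under the symmetries of the lattice. Lemma 5.3 therefore shows that the nonnegative gain $(Y-\eta_U)\cdot w$ is at least $n/(2\sqrt d)$ with probability at least $cn^{-\theta}$. Since $\hat{\mathbb E}\eta_U=0$,
$$\hat{\mathbb E}[S\cdot w]=\mathbb E[(Y-\eta_U)\cdot w;\ \eta_U\ne\dagger]+\hat{\mathbb E}[(\eta_\sigma-\eta_U)\cdot w;\ \sigma>U].$$
With overwhelming probability, $\sigma-U$ and the diameters of all plain steps up to depth $2U$ are at most $\log^2n$. Also, $\eta_\sigma-\eta_U$ has polynomially bounded second moment by (2.1). The last term is therefore $O(\log^4n)$, and uniformly in $w$,
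$$\hat{\mathbb E}[S\cdot w]\ge cn^{1-\theta},\qquad\hat{\mathbb E}|S|^2\le Cn^2.\tag{5.2}$$
The exponential moments of the plain walk also show that, with overwhelming probability, $\sigma\le2U$ and $K_{2U}$ stays within distance $n^{1+\theta}$ of the origin. In that case $(0,0)\rightsquigarrow_s(S,\sigma)$ in $[-n^{1+\theta},n^{1+\theta}]^d$.

By a union bound it suffices to treat fixed $x,z,s,t$, conditionally on $(x,s)$ living forever. Iterate these steps from $(x,s)$, always taking $w$ to point toward $z$. Let $r_k$ be the Euclidean distance to $z$ after $k$ steps. A step $S$ changes this distance by at most $-S\cdot w+|S|^2/(2r_k)$. By (5.2), its conditional mean change is at most $-cn^{1-\theta}$ whenever $r_k\ge n^{1+2\theta}$.

Truncate the increments at $Cn^{1+\theta}$. With overwhelming probability this changes none of the first $L^p$ steps. It leaves a drift at most $-\mu$, where $\mu=c'n^{1-\theta}$. By Azuma's inequality, the sum of $j$ consecutive centered increments exceeds $n^{1+4\theta}+j\mu/2$ with probability at most
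$$\exp\Big(-c\,\frac{(n^{1+4\theta}+j\mu/2)^2}{j\,n^{2+2\theta}}\Big)\le\exp(-c''n^\theta).$$
Take a union bound and consider the last step, if any, at which the distance was below $n^{1+2\theta}$. With overwhelming probability,
$$r_k\le\max(r_0-k\mu/2,\,0)+3n^{1+4\theta}\qquad\text{for all }k\le L^p .$$
Since $r_0\le L/2$, (5.1) shows that all steps take place within distance $3L/4+o(L)$ of the center, hence in $Q$. At least $L$ steps are completed by depth $t$, because $2U=o(L^2)$. Take for $y$ the first ancestor at depth $t$ of the endpoint of the last completed step. □

*Crossing a corner.* Let $Q'$ be $Q_1$ or $Q_{-1}$.

LEMMA 5.5. *There is an integer $p_0$ such that, for large $L$, there is an integer $t_0\le CL^2$ with*
$$P\big((x,0)\rightsquigarrow_s(y,t_0)\text{ in }Q\cup Q'\text{ for some }y\in Q'^\circ\big)\ge L^{-p_0}\qquad\text{for all }x\in Q^\circ .$$

PROOF. Write the centers of $Q$ and $Q'$ as $o-Lw$ and $o+Lw$, where $w=\pm(e_1+e_2)$. By Lemma 2.3, with probability bounded below, the search from $(x,0)$ to depth $L^2$ stays in $Q$ and ends within $L/10$ of the center.

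There is a constant $r_*$ such that the following holds for $r_*\le r\le L$ and $r'=4r/5$. A search of duration $\lceil r^2\rceil$ started within $r/10$ of $o-rw$ ends within $r'/10$ of $o-r'w$, and stays within $3r/4$ of $o-rw$, with probability at least $c$. Such a search stays in $Q$. After $O(\log L)$ stages we are at bounded distance from $o$.

A filling event along a path of bounded length in $Q\cup Q'$ takes us across the corner in unit time, with probability bounded below. We then go through the same scales in increasing order in $Q'$. The total duration is $O(L^2)$ and the total probability is at least $c^{C\log L}$. Lemma 2.1(b) and transitivity give the forcing relation. □

PROOF OF PROPOSITION 5.1. Take $T=L^{p_0+5}$ and $s_k=kL^3$. For $1\le k\le L^{p_0+1}$, if $(x,0)\rightsquigarrow_s(y,s_k)$ in $Q$ for some $y\in Q^\circ$, choose the first such $y$ and attempt the crossing of Lemma 5.5 from it. The attempt *succeeds* if the crossing occurs and a chosen endpoint has a dual path to depth $s_{k+1}$. Given $\mathcal F_{s_k}$, this has probability at least $\rho L^{-p_0}$, and it is decided by depth $s_{k+1}$.

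Outside an event of probability $o(1)$, the following statements hold whenever $(x,0)$ lives forever. All attempts take place, by Lemma 5.4. At least one succeeds. Its endpoint in $Q'^\circ$ lives forever, by (2.2) and a union bound. Now apply Lemma 5.4 in $Q'$ to this endpoint, with $t=T$ and $N$ targets whose mutual distances are of order $L$. Taking the targets within $L/8$ of the center, we obtain by (5.1) $N$ distinct sites $y\in Q'^\circ$ with $(x,0)\rightsquigarrow_s(y,T)$ in $\Lambda_0$. □

**6. Proof of Theorem 4.** In both parts we construct the events required by Lemma 3.3.

*Extinction of the specialists.* Let $\varepsilon\le L^{-2-\gamma}$, with $L$ so large that $\varepsilon\le\varepsilon_0$. The idea is that an ancestral line meets a safe generalist on a boundary after a time of order $L^2$. A specialist must be born through an **s**-arrow near this line before then, and there are too few such arrows.

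Let $\Pi^*=\Pi+2L\mathbb Ze_1$. Translating the **g**-system and the boxes of Section 4 defines a lifetime $\tau$ for every point of $\Pi^*\times\mathbb Z$. Lemma 3.2 applies to each of them, with constants independent of $L$ and $\varepsilon$. Call such a point *nearly safe* if $\tau>L$. This event has probability at least $c$ and depends only on deeper marks within distance $CL$.

Put $U=\lceil L^{2+\gamma/2}\rceil$ and $r=L^{\gamma/(8d)}$. Call $(x,u)$ *regular* if the following three conditions hold.

1. Its dual paths stay within distance $L^3$ of $x$ up to depth $u+U$.
2. Every $(y,v)\in K^{x,u}_{u+U}$ satisfies $\|y-\eta^{x,u}_v\|\le r$.
3. Either $\eta^{x,u}_{u+U}=\dagger$, or $(\eta^{x,u}_v,v)$ is nearly safe for some integer $v\in(u,u+U]$.

Regularity depends only on deeper marks within distance $CL^3$.

LEMMA 6.1. *Uniformly in $x$ and $u$, the point $(x,u)$ is regular with overwhelming probability.*

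PROOF. The first two conditions follow from (2.1) and Lemma 2.3. For the third, by (2.2), it is enough to consider the event that $(x,u)$ lives forever. By (2.4), from any position the renewal walk visits $\Pi^*$ within $CL^2$ steps with probability at least $1/2$. Hence, with overwhelming probability, every run of $L^{2+\gamma/8}$ steps among the first $U+1$ contains a visit, and each of these steps lasts at most $L^{\gamma/8}$.

Test the ancestor at its successive visits to $\Pi^*$ at integer depths, waiting $CL$ units of depth after each test so that it is decided before the next. The tests take place at stopping times. On the event just described, at least $L^{\gamma/5}$ of them start before depth $u+U$. Each finds a nearly safe point with conditional probability at least $c$. □

The *children* of $(x,u)$ are the tails of the **s**-arrows attached to points $(y,v)$ with
$$u<v\le u+U,\qquad\eta^{x,u}_v\ne\dagger,\qquad\|y-\eta^{x,u}_v\|\le r .$$
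Their expected number is at most $C\varepsilon r^dU\le L^{-\gamma/4}$ for large $L$. Whether a point at depth $v$ is a child is determined by the marks up to depth $v$. Its own descendants and its regularity depend only on deeper marks.

Use cells of unit duration. The *roots* of $z=(x,m)$ are the point $(x,m+1)$ and the tails of all arrows attached to $z$. If a specialist visits $z$, then some root carries a specialist. The roots form generation 0, and their expected number is bounded. By the strong Markov property, generation $j$ has expected size at most $CL^{-j\gamma/4}$. By the same property and Lemma 6.1, the expected total number of irregular points in all generations is $O(L^{-p})$ for every $p$.

Fix an integer $g$ with $g\gamma/4>4(d+2)$, and take $n_0=L^4$. Let $W(z)$ be the set of points of $\Pi^*\times\mathbb Z$ within distance $n_0/2$ of $z$, and let $C_2$ be a large constant. Let $F_0(z)$ be the event that at least one of the following occurs:

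- a point in a generation less than $g$ is irregular;
- generation $g$ is nonempty;
- a point of $W(z)$ has lifetime in $(L,n_0/C_2]$.

For $k\ge1$, let $F_k(z)$ be the event that a point of $W(z)$ has lifetime in $(n_{k-1}/C_2,n_k/C_2]$.

The union of the first two alternatives can be decided generation by generation, stopping at the first irregular point. This uses only marks within distance $CgL^3$. So, for large $C_2$ and $L$, each $F_k(z)$ is determined within distance $n_k$. The estimates above and Lemma 3.2(a) give $P(F_k(z))\le n_k^{-d-2}$ for all $k$, provided $L$ is large.

If $z$ is not bad, every nearly safe point of $W(z)$ is safe. By Lemma 3.2(b), all safe points of $W(z)$ carry generalists with probability tending to 1 as the starting depth tends to infinity. Suppose that both statements hold, and consider a point in a generation less than $g$ none of whose children carries a specialist. By condition 2, no birth occurs through an **s**-arrow attached to its search. By condition 3 and Lemma 2.1(a), the point is empty or carries a generalist. Since generation $g$ is empty, backward induction shows that no root carries a specialist. Lemma 3.3 proves Theorem 4(a). □

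*Extinction of the generalists.* Call the sets $2z+\{0,1\}^d$ *blocks*. Each lies in a single cube. Two blocks are *adjacent* if they carry the same host and are at distance 1 in the supremum norm. A block is *full* if all its sites carry specialists.

Every block $b$ lies on a two-sided sequence $(b_j)_{j\in\mathbb Z}$ of successively adjacent blocks, with $b_0=b$, along which $z_1+z_2$ strictly increases. Indeed, keep the other coordinates fixed, cross each cube monotonically from corner to corner, and pass diagonally to the next cube. Fix such a sequence for each $b$.

Let $V$ be the union of $b$ and its adjacent blocks. Call $(b,m)$ *open* if the following hold in the window of depths $[mT,(m+1)T]$, read forward in time.

1. Every site of $V$ has a death mark in each half of the window.
2. After each death mark at $x\in V$, the site $x$ receives an **s**-arrow from every site of $V$ at distance 1. These arrive before any ordinary arrow into $x$, before the next death mark in $V$, and before the end of the current half.

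The first condition has probability close to 1 when $T$ is large. For fixed $T$, conditioning on the death marks shows that the probability of the second tends to 1 as $\varepsilon\to\infty$ and $\varepsilon/\beta\to\infty$. Now $\alpha\ge C_0\beta$ gives $\varepsilon\ge(C_0-1)\beta>(C_0-1)\lambda_c$. So the probability of being closed can be made arbitrarily small by choosing $T$ and then $C_0$, uniformly in $L$ and $\beta$.

Suppose that $(b,m)$ is open. If a block in $V$ is full at the start of the window, each vacancy in it is refilled by a specialist before the next death in $V$. That block is not visited by generalists and is full at the end. If it is adjacent to $b$, then a neighboring site of $b$ is taken over by specialists in the first half, and the rest of $b$ in the second half. So $b$ is also full at the end.

Consider the oriented cluster of $(b,m)$, formed by the paths of open sites $(b_{j_k},m+k)$ with $j_0=0$ and $|j_{k+1}-j_k|=1$. Different levels are independent, and the dependence within a level has bounded range. The domination and restart argument of Lemma 3.2 shows that the height of a finite cluster has an exponential tail, with constants depending only on $d$, once closed sites are rare enough.

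The width of an infinite cluster tends to infinity, since any bounded set of sites is closed with probability bounded below. If a block at level $m'$ of the cluster is full at depth $(m'+1)T$, then $b$ is full at depth $mT$. Apply Lemma 3.1 to blocks, as in the proof of Lemma 3.2(b). As the starting depth tends to infinity, we get
$$P(\text{the cluster of }(b,m)\text{ is infinite and }b\text{ is not full at depth }mT)\to0.\tag{6.1}$$

Use cells of duration $T$. For $z=(x,m)$ with $x\in b$, let $F_0(z)$ be the event that $(b,m)$ is closed or the cluster of $(b,m+1)$ has height at most $n_0/10$. For $k\ge1$, let $F_k(z)$ be the event that this height lies in $(n_{k-1}/10,n_k/10]$. First choose $n_0=n_0(d,R)$ so that the bounds of Lemma 3.3 hold for $k\ge1$. Then choose $T$ and $C_0$ so that the bound also holds for $k=0$.

If $z$ is not bad, then $(b,m)$ is open and the cluster of $(b,m+1)$ is infinite. By (6.1), the probability that this happens and a generalist visits $z$ tends to 0. Lemma 3.3 proves Theorem 4(b). □

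**7. Proof of Theorem 1.** Take $L$ so large that Theorems 3 and 4(a) apply and $L^{-2+\gamma}\le\varepsilon_0$. Part (a) follows from Theorems 2 and 4(a). Write $(P_t)$ for the semigroup of the process. It is Feller, so every weak limit of time averages from a periodic distribution is periodic and stationary.

*Bounds on the critical value.* At $\alpha=\beta+\varepsilon_0$, all three types are persistent. Start from a periodic distribution containing all three. By (P2), every limit of time averages contains all three. Hence $\alpha_c(L)\ge\beta+\varepsilon_0$. Theorem 4(b) gives $\alpha_c(L)\le C_0\beta$.

*Part* (b). Choose $\alpha'>\alpha$ for which there is a periodic stationary distribution $\mu'$ containing all three types. Run the process with parameter $\alpha$ from $\mu'$. By monotonicity its law dominates $\mu'$ at all times, so every limit of time averages contains the generalists. By Theorem 3 it also contains both specialists.

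*Part* (c). Persistence is given by Theorem 3. Proposition 5.1 and Lemma 3.2 define safe points for the specialists in $Q^\circ$, for every cube $Q$, with a common time step $T$. Let $\pi$ be the law of the configuration with specialists at the safe points of depth 0 and generalists everywhere else. It is periodic. By Lemma 3.2(a) and the spatial ergodicity of the marks, it contains both specialists.

If $(x,0)$ is safe, then its finite set $D_1$ contains a site $y$ such that $(y,T)$ is safe. Moreover, the safe points at depth $T$ are independent of the marks at depths in $(0,T]$. Starting at depth $T$ from the configuration they define, we therefore find specialists at all safe points of depth 0. Thus $\pi P_T\le\pi$. By attractiveness, $\pi P_{mT}$ decreases to a periodic distribution $\bar\pi\le\pi$ with $\bar\pi P_T=\bar\pi$.

Since $\bar\pi\le\pi$, it contains both specialists. So does $\bar\pi P_s$ for $0\le s\le T$, because an absent type cannot reappear. Hence
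$$\bar\mu=\frac1T\int_0^T\bar\pi P_s\,ds$$
is a periodic stationary distribution containing both specialists. The absence of generalists is an absorbing event, and is therefore invariant under the stationary dynamics. If generalists were present with positive $\bar\mu$-probability, conditioning on their presence would give coexistence. This is impossible for $\alpha>\alpha_c(L)$. So $\bar\pi P_s$ has no generalists for almost every $s\le T$, and neither does $\bar\pi=\bar\pi P_T$.

Finally, let $\mu$ be any periodic distribution containing both specialists. By Lemma 3.2(b), every weak limit point of $\mu P_t$ is dominated by $\pi$. Writing $\mu P_t=(\mu P_{t-mT})P_{mT}$, we see that every limit point is dominated by $\pi P_{mT}$ for all $m$, and hence by $\bar\pi$. Therefore $P(\xi_t(x)=3)\to0$ for every $x$. □
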